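\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\mysection}[1]{\section{#1} \setcounter{equation}{0}}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\proofc}{{\sc Proof} \ }
\newcommand{\be}{\begin{equation} \label}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}{\\[5pt]}
\newcommand{\jx}{\langle x\rangle}
\begin{document}
\title{A critical exponent for uniqueness of solutions\\ of super-fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
We consider positive classical solutions of $v_t=\nabla\cdot(v^{m-1}\nabla v)$, $m<0$, in $\R^n$, $n\ge2$,
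with initial data behaving like $A|x|^\theta$ at infinity, and we find a critical exponent $\theta_c(n,m)$.
Below it the solution is unique, with no assumption on its growth, decay or symmetry. Above it a continuum of
solutions appears. In particular, constant data admit only the constant solution when $m<-1$.
The exponent comes from an obstacle problem which governs all solutions at large distances.
\end{abstract}

\mysection{Introduction}
For many diffusion equations in the whole space, a sign condition is enough to make the initial data determine
the solution. Nonnegative solutions of the heat equation are unique whatever their behaviour at infinity
(\cite{widder}). For
\be{NLD}
 v_t=\nabla\cdot(v^{m-1}\nabla v)
\ee
the same is true in the porous medium range $m>1$ and, for strong solutions, in the fast diffusion range $0<m<1$
(\cite{HP}, \cite{DK}).\abs
When $m\le0$, mass escapes to infinity much more easily. One consequence is nonexistence: if $m<0$ and $n\ge2$
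then integrable data admit no solution (\cite{V92}), and the critical decay for solvability is $|x|^{-2/(1-m)}$
(\cite{DP97}, \cite{DP02}). Another is nonuniqueness. If $n=1$ and $-1<m\le0$ then the flux at infinity can be
prescribed (\cite{RV90}), and Rodr\'{\i}guez and V\'azquez \cite{RV95} showed that there are infinitely many
solutions even for constant data. See \cite{DP95} for nonuniqueness when $n=2$ and $m=0$.\abs
For this reason, the super-fast diffusion problem
\be{0}
 \left\{\begin{array}{ll}
 v_t=\nabla\cdot(v^{m-1}\nabla v),\qquad & x\in\R^n,\ t>0,\\[1mm]
 v(x,0)=v_0(x), & x\in\R^n,
 \end{array}\right.
\ee
with $m<0$ is usually studied for its maximal solution. Fila and Winkler \cite[Theorem~1.8]{FW} proved that if
$v_0$ lies between two positive multiples of $(1+|x|)^\theta$, $\theta>0$, then this solution satisfies
\be{law}
 c\,t^{\frac{\theta}{(1-m)\theta+2}}\le\inf_{x\in\R^n}v(x,t)\le C\,t^{\frac{\theta}{(1-m)\theta+2}}
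 \qquad\mbox{for all } t>1,
\ee
and they treated faster growing data in \cite{FW2}. Referring to \cite{RV95}, they point out that uniqueness
cannot be expected in general. The closest earlier work on this issue is \cite{RV95} itself; see also \cite{W01}
for existence and uniqueness results on the equation satisfied by $v^m$. For $n\ge2$ and $m<0$, we know of
no uniqueness theorem for such data that is free of assumptions on the size or symmetry of solutions, and of no
examples of nonuniqueness other than those inherited from one dimension.\abs
The purpose of this paper is to show that both uniqueness and nonuniqueness occur, and to locate the threshold.
Throughout, $n\ge2$, $m<0$, and $v_0\in C^0(\R^n)$ is positive. A {\em solution} is a positive function in
$C^0(\R^n\times[0,T))\cap C^{2,1}(\R^n\times(0,T))$, $T\in(0,\infty]$, which satisfies (\ref{0}).
Nothing is assumed about it as $|x|\to\infty$.\abs
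{\bf The critical exponent.}\quad
For $\nu>0$ let $\Lambda_\nu:=\nu(\nu+n-2)$, and let $Y_\nu$ be the Legendre function defined by
\be{Y}
 Y_\nu''+(n-2)\cot s\;Y_\nu'+\Lambda_\nu Y_\nu=0\quad\mbox{in }(0,\pi),\qquad Y_\nu(0)=1,\quad Y_\nu'(0)=0.
\ee
If $s=s(x)$ is the angle between $x$ and $e_n$, then $|x|^\nu Y_\nu(s)$ is harmonic.
Let $s_0(\nu)$ and $s_1(\nu)$ denote the first zeros in $(0,\pi)$ of $Y_\nu$ and $Y_\nu'$, respectively,
with the value $\pi$ if there is no such zero. We set
\be{thc}
 \sigma:=\frac{2|m|}{1+|m|}\in(0,2)\qquad\mbox{and}\qquad
 \theta_c=\theta_c(n,m):=\sup\big\{\nu>0\ :\ s_1(\nu)\ge s_0(\sigma)\big\}-2.
\ee
Then $\theta_c>-\frac{2}{1-m}$. In every dimension, $\theta_c$ is negative for $-1<m<0$, zero for $m=-1$ and
positive for $m<-1$, and it remains bounded as $m\to-\infty$ (see Section~3). In the plane,
\[
 \theta_c(2,m)=\max\Big\{-1,\ 2\,\frac{|m|-1}{|m|+1}\Big\}.
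\]
{\bf Main results: Uniqueness below $\theta_c$.}
\begin{theo}\label{theoU}
 Let $-\frac{2}{1-m}<\theta<\theta_c$, and suppose that
 \be{asym}
  |x|^{-\theta}v_0(x)\to A\in(0,\infty)\qquad\mbox{as }|x|\to\infty.
 \ee
 Then (\ref{0}) has exactly one global solution, and every solution on a finite time interval is a restriction of it.
\end{theo}
For $m<-1$ and $0<\theta<\theta_c$, the growth law (\ref{law}) therefore holds for every global solution with
such data. The case $\theta=0$ shows that the phenomenon found in \cite{RV95} disappears for $m<-1$ in all
dimensions $n\ge2$.
\begin{cor}
 If $m<-1$ and $v_0\equiv1$, then $v\equiv1$ is the only solution of (\ref{0}).
\end{cor}
{\bf Main results: Nonuniqueness above $\theta_c$.}\quad
If $\theta>\theta_c$, there is a unique $\lambda\in(\sigma,\theta+2)$ such that $s_0(\lambda)=s_1(\theta+2)$.
\begin{theo}\label{theoN}
 Let $\theta>\theta_c$, and suppose that with some $A>0$ and $\mu<\lambda$,
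 \be{rate}
  v_0(x)=A|x|^\theta+O(|x|^{\mu-2})\qquad\mbox{as }|x|\to\infty.
 \ee
 Then (\ref{0}) has a family $(v_a)_{a>0}$ of pairwise distinct global solutions. None of them is radially
 symmetric, and
 \be{hole}
  \limsup_{r\to\infty}\,r^{\frac{2}{1-m}}v_a(re_n,t)<\infty\qquad\mbox{for all } t>0.
 \ee
 In particular, $\inf_{x\in\R^n}v_a(x,t)=0$ for all $t>0$.
\end{theo}
Condition (\ref{rate}) holds whenever $v_0(x)=A|x|^\theta+O(|x|^{-2/(1-m)})$, so for instance when
$v_0(x)=A|x|^\theta$ outside a bounded set. Thus $\theta_c$ is the exact threshold for uniqueness, and for the
validity of (\ref{law}) for all solutions. Nonuniqueness occurs for every $m<0$, and it is fast growth of the
data that causes it. Moreover, (\ref{asym}) cannot be weakened to two-sided bounds:
\begin{theo}\label{theoB}
 For every $m<0$ and $\theta\ge0$ there exists $v_0$, lying between two positive multiples of $(1+|x|)^\theta$,
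 for which (\ref{0}) has a continuum of global solutions satisfying (\ref{hole}).
\end{theo}
\begin{rem}
 The mechanism can be described informally as follows. A non-maximal solution empties a cone $K$ near infinity.
 At large distances, $\frac1{|m|}\int_0^tv^m$ then looks like a homogeneous solution of the obstacle problem
 $\Delta H=A|x|^\theta\chi_{\{H>0\}}$, with $K=\{H>0\}$. The outflow is carried by the positive harmonic function
 of $K$, and it can be controlled only if this function grows faster than $|x|^\sigma$. The fastest growth occurs
 when $K$ is the circular cone $\{s<s_1(\theta+2)\}$, which leads to (\ref{thc}).\abs
 We do not settle the case $\theta=\theta_c$, nor whether (\ref{asym}) suffices in Theorem~\ref{theoN}.
\end{rem}
Several of our tools have classical origins. Integration in time is the usual way from Hele-Shaw flow to an
obstacle problem (\cite{EJ}). Lemma~\ref{mem} is a local relative of the Aronson--B\'enilan estimate
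(\cite{AB}). Lemma~\ref{grad} adapts the gradient comparison of Kr\"oger \cite{K} and Bakry and Qian \cite{BQ},
and the energy in Lemma~\ref{weiss} is that of Weiss \cite{weiss}. The solutions in Theorem~\ref{theoN} are
produced by a flux that is not integrable at $t=0$, as in \cite{RV95}.\abs
Section~2 contains comparison arguments for the time integral of $v^m$. Homogeneous solutions of the obstacle
problem are studied in Section~3. We prove Theorem~\ref{theoU} in Section~4, and Theorems~\ref{theoN} and
\ref{theoB} in Section~5.

\mysection{Comparison arguments for the time integral of $v^m$}
We write $r=|x|$, $\jx=(1+r^2)^{1/2}$ and
\[
 p:=\frac{m-1}{m}>1,\qquad u:=v^m,\qquad u_0:=v_0^m,\qquad W(x,t):=(p-1)\int_0^tu(x,t')\,dt'.
\]
Then $\sigma=2/p$, $\sigma-2=\sigma(1-p)=-\frac2{1-m}$, and
\be{eqs}
 v=u^{1-p},\qquad u_t=u^p\Delta u,\qquad \Delta W=v_0-v .
\ee
Relations involving the Laplacian of a continuous function are meant in the sense of distributions.
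We repeatedly use the following form of the maximum principle: if a continuous function $\varphi$ has a local
maximum at $x_0$, and $\Delta\varphi\ge g$ near $x_0$ with $g$ continuous, then $g(x_0)\le0$.

\subsection{Arbitrary initial data}
Our basic observation is that $u$ is large at a given time wherever its time integral is large.
\begin{lem}\label{mem}
 Let $v$ be a solution and $t_1\in(0,T)$. Let $\Omega$ be bounded and open, and let $\phi\in C^0(\bar\Omega)$
 vanish on $\partial\Omega$ and satisfy
 \[
  0<\phi\le W(\cdot,t_1)\quad\mbox{and}\quad-\Delta\phi\le\phi^{1-p}\qquad\mbox{in }\Omega.
 \]
 Then $u(\cdot,t_1)\ge\frac{e^{-t_1}}{2p+2}\,\phi$ in $\Omega$.
\end{lem}
\proof
 Let $\eta(t):=e^{-t}/(2p+2)$ and $Z(x,t):=\phi(x)-W(x,t_1)+W(x,t)$ for $t\in[0,t_1]$. Then $Z\le\phi$, and
 $Z\le0$ on the parabolic boundary of $\Omega\times(0,t_1]$. Since $Z(\cdot,t_1)=\phi$, it suffices to show that
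 $\eta Z<u$. If not, there is a first time $t_0>0$ at which $\eta Z=u$ at some $x_0\in\Omega$. At this point,
 \[
  u_t\le\eta'Z+\eta Z_t=-u+(p-1)\eta u .
 \]
 Since $\Delta Z=\Delta\phi+v(\cdot,t_1)-v\ge-\phi^{1-p}-v$, the maximum principle gives
 $\Delta u\ge-\eta(\phi^{1-p}+v)$ at $(x_0,t_0)$. As $u\le\eta\phi$ there, we obtain
 \[
  u_t=u^p\Delta u\ge-\eta u^p\phi^{1-p}-\eta u\ge-(\eta^p+\eta)u .
 \]
 Hence $1\le p\eta+\eta^p\le\frac12$, which is absurd.
\qed
We shall apply this with two choices of $\phi$.
\begin{lem}\label{mem2}
 Let $v$ be a solution and $t\in(0,T)$. There exist $c,C>0$, depending only on $n,p$ and $t$, with the following
 properties.\abs
 (i) \ If $W(\cdot,t)\ge\rho^\sigma$ in $B_\rho(x_0)$, then $v(x_0,t)\le C\rho^{\sigma-2}$.\abs
 (ii) \ If $\psi\in C^0(\R^n)$ is subharmonic in $\{\psi>0\}$, $0\le\psi\le W(\cdot,t)$, and $\psi=o(r^\sigma)$ as
 $r\to\infty$, then $u(\cdot,t)\ge c\psi$ in $\R^n$.
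\end{lem}
\proof
 For (i), use Lemma~\ref{mem} with $\phi:=(2n)^{-1/p}\rho^\sigma(1-\rho^{-2}|x-x_0|^2)$.\\
 For (ii), let $\phi:=\psi-\eps r^2$ on the bounded set $\Omega:=\{\psi>\eps r^2\}$, so that
 $-\Delta\phi\le2n\eps$. For each $\eta>0$ we have $\psi\le C_\eta+\eta r^\sigma$ with some $C_\eta$. Since
 $\frac\sigma{2-\sigma}=\frac1{p-1}$, this implies
 \[
  \eps^{\frac1{p-1}}\phi\le C_\eta\eps^{\frac1{p-1}}+\eta^{\frac2{2-\sigma}}.
 \]
 Choosing $\eta$ small, we see that $2n\eps\le\phi^{1-p}$ in $\Omega$ for all small $\eps$. We apply
 Lemma~\ref{mem} and let $\eps\searrow0$.
\qed
The next lemma gives upper bounds for $W$ and $u$ at the same time.
\begin{lem}\label{bar}
 Let $\Omega$ be bounded and open, $\beta\ge0$, and let $u\in C^0(\bar\Omega\times[0,t_1])$ be a positive
 classical solution of $u_t=u^p\Delta u$ in $\Omega\times(0,t_1]$ with $u(\cdot,0)=u_0$. Suppose that
 $V,E,b\in C^0(\bar\Omega)$ satisfy $V\ge0$, $b>0$ and
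 \[
  \Delta(V+tE)\le v_0-b\quad\mbox{for all }t\in(0,t_1],\qquad E\ge(p+\beta)^{1-m}b^m .
 \]
 If $W+\beta tu\le V+tE$ on $\partial\Omega\times[0,t_1]$, then the same holds in $\Omega\times[0,t_1]$.
\end{lem}
\proof
 Otherwise $W+\beta tu-V-tE$ has a positive maximum at a point of $\Omega\times(0,t_1]$. There,
 \[
  E\le(p-1+\beta)u+\beta tu_t\qquad\mbox{and}\qquad b-v+\beta t\Delta u\le0 .
 \]
 The second inequality means that $\beta tu_t\le u-bu^p$, so that $0<E\le(p+\beta)u-bu^p$. Therefore
 $u<(p+\beta)^{-m}b^m$ and $E<(p+\beta)^{1-m}b^m$, a contradiction.
\qed

\subsection{Initial data with algebraic behaviour}
From now on we assume that
\be{H}
 c\jx^\theta\le v_0\le C\jx^\theta\quad\mbox{in }\R^n,\qquad\mbox{where}\quad k:=\theta+2>\sigma .
\ee
This holds in all three theorems. The condition $k>\sigma$ is equivalent to $\theta>-\frac2{1-m}$ and to
$m\theta<\sigma$. In particular, $u_0=o(r^\sigma)$. As in \cite{FW}, comparison with separated functions
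supported in balls bounds $u$ from below.
\begin{lem}\label{upv}
 For each $t_1>0$ there is $C>0$ with the following property. If $\rho:=\langle x_0\rangle/2$, and $v$ is a
 positive classical solution of (\ref{NLD}) in $\bar B_\rho(x_0)\times[0,t_1]$ with data $v_0$, then
 $v(x_0,t)\le C\langle x_0\rangle^\theta$ for $t\le t_1$.
\end{lem}
\proof
 By (\ref{H}), $u_0>\eps:=c\rho^{m\theta}$ in $\bar B_\rho(x_0)$ with $c>0$ independent of $x_0$. Since
 $m\theta<\sigma$, we can fix $N>2n\eps^p\rho^{-2}$ independently of $x_0$. Then
 $\underline u:=\eps e^{-Nt}(1-\rho^{-2}|x-x_0|^2)$ satisfies
 $\underline u_t<\underline u^p\Delta\underline u$ where it is positive. So it cannot touch $u$ from below, and
 $u(x_0,t)\ge\eps e^{-Nt}$.
\qed
We construct solutions as limits of solutions of
\be{0R}
 \left\{\begin{array}{ll}
 u_{Rt}=u_R^p\Delta u_R,\qquad & x\in B_R,\ t>0,\\[1mm]
 u_R=g, & x\in\partial B_R,\ t>0,\\[1mm]
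 u_R(x,0)=u_0(x), & x\in B_R,
 \end{array}\right.
\ee
where $g$ is positive and continuous, and $g=u_0$ for small $t$. These problems are nondegenerate and have global
positive classical solutions. By Lemma~\ref{upv}, the $u_R$ are locally bounded away from zero, uniformly for
large $R$. If they are also bounded above on compact subsets of $\R^n\times[0,\infty)$, uniformly for large $R$,
then the equations are locally uniformly parabolic. In that case standard estimates (\cite{LSU}) yield a
subsequence converging in $C^0_{loc}(\R^n\times[0,\infty))\cap C^{2,1}_{loc}(\R^n\times(0,\infty))$ to a function
$u$, and $v=u^{1-p}$ solves (\ref{0}).
\begin{lem}\label{exi}
 Problem (\ref{0}) has a global solution.
\end{lem}
\proof
 Take $g:=u_0$. Given $t_1>0$, the function $\overline u:=\eps(1+t)(\ell^2+r^2)^{1/p}$ satisfies
 $\overline u_t>\overline u^p\Delta\overline u$ for $t\le t_1$ if $2n\eps^p(1+t_1)^{p+1}<1$. Since
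 $u_0=o(r^\sigma)$, we have $\overline u>u_0$ for large $\ell$. Hence $u_R\le\overline u$ for all $R$.
\qed
The convexity of $y\mapsto y^m$ reduces uniqueness to a weak growth condition on $W$.
\begin{lem}\label{cond}
 Let $v$ and $\widetilde v$ be solutions on $[0,t_1]$, with time integrals $W$ and $\widetilde W$. If
 \be{small}
  \liminf_{R\to\infty}\,R^{-k}\max_{|x|=R}W(x,t_1)=0,
 \ee
 then $W\le\widetilde W$ in $\R^n\times[0,t_1]$.
\end{lem}
\proof
 Let $B:=c_1(1+t)\jx^k+c_2t$. By (\ref{H}) we can choose $c_1>0$ so small that $\Delta B\le v_0/2$ for
 $t\le t_1$. Since $m\theta<k$, we can then choose $c_2>0$ so large that $B_t>(p-1)(v_0/2)^m$.
 For $\eps\in(0,1)$, the function $D:=W-(1-\eps)\widetilde W-\eps B$ is negative at $t=0$. By (\ref{small}) and
 the monotonicity of $W$ in $t$, it is also negative on $\partial B_R\times[0,t_1]$ for some arbitrarily large $R$.
 At a positive maximum of $D$ in $B_R\times(0,t_1]$ we would have
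 \[
  v^m>(1-\eps)\widetilde v^m+\eps(v_0/2)^m\qquad\mbox{and}\qquad v\ge(1-\eps)\widetilde v+\eps v_0/2 .
 \]
 This is impossible because $y\mapsto y^m$ is decreasing and convex. So $D\le0$, and we let $\eps\searrow0$.
\qed

\mysection{Homogeneous solutions of an obstacle problem}
We first record some properties of $Y_\nu$. With $\varpi(s):=\sin^{n-2}s$ we have
\be{intY}
 \varpi Y_\nu'=-\Lambda_\nu\int_0^s\varpi Y_\nu .
\ee
The function $y=Y_\nu'$ solves $y''+(n-2)\cot s\,y'+(\Lambda_\nu-\frac{n-2}{\sin^2s})y=0$, and $Y_1=\cos s$.
By Sturm's comparison theorem, $s_0$ and $s_1$ are continuous and nonincreasing, are strictly decreasing where
they are less than $\pi$, and tend to zero as $\nu\to\infty$. Moreover, $s_1(\nu)<\pi$ if and only if $\nu>1$.
By (\ref{intY}), $s_0(\nu)<s_1(\nu)$ unless both equal $\pi$. Consequently $\theta_c+2\ge1$,
$\theta_c+2>\sigma$, and
\be{alt}
 s_0(\sigma)<s_1(k)\quad\mbox{if }-1\le\theta<\theta_c,\qquad\quad
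 s_0(k)<s_1(k)<s_0(\sigma)\quad\mbox{if }\theta>\theta_c .
\ee
The second statement gives the number $\lambda$ in Theorem~\ref{theoN}. Since $Y_2=(n\cos^2s-1)/(n-1)$, we have
$s_1(2)=\pi/2=s_0(1)$ and $s_0(\sigma)>s_0(2)$. This proves the claims on the sign and boundedness of
$\theta_c$. For $n=2$ we have $Y_\nu=\cos\nu s$.\abs
Let $\Sp:=\Sp^{n-1}$ and $\Lambda:=\Lambda_k$. By a {\em profile} we mean a function
$z\in\bigcap_{q<\infty}W^{2,q}(\Sp)$ such that
\be{prof}
 z\ge0\quad\mbox{and}\quad\Delta_\Sp z+\Lambda z=\chi_{\{z>0\}}\qquad\mbox{a.e.~on }\Sp .
\ee
A profile is of class $C^1$ and is smooth in $\{z>0\}$, and its gradient vanishes on $\{z=0\}$.
\begin{lem}\label{elem}
 (i) \ Every profile $z\not\equiv0$ satisfies $\max z\ge1/\Lambda$.\\
 (ii) \ If $z_1\le z_2$ are profiles, then $z_1=z_2$ in $\{z_1>0\}$.\\
 (iii) \ If $k\le1$, then every profile $z\not\equiv0$ has the form $z(\omega)=(1+e\cdot\omega)/\Lambda$ with
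 $|e|\le1$, and $e=0$ if $k<1$.
\end{lem}
\proof
 For (i), evaluate (\ref{prof}) at a maximum point. Part (ii) follows from
 \[
  \int_{\{z_1>0\}}(z_2-z_1)=\int_\Sp(z_2-z_1)(\Delta_\Sp+\Lambda)z_1
  =\int_\Sp z_1\big(\chi_{\{z_2>0\}}-\chi_{\{z_1>0\}}\big)=0 .
 \]
 For (iii), multiply (\ref{prof}) by $\Delta_\Sp z$, which vanishes a.e.~on $\{z=0\}$, to get
 $\int(\Delta_\Sp z)^2=\Lambda\int|\nabla z|^2$. Since $\Lambda\le n-1$, an expansion in spherical harmonics
 shows that $z$ is constant if $k<1$ and affine if $k=1$. The claim then follows from (\ref{prof}).
\qed

\subsection{A gradient estimate}
For $k\ge1$ we put $s_*:=s_1(k)$ and
\be{zs}
 z_*(s):=\frac1\Lambda\Big(1-\frac{Y_k(s)}{Y_k(s_*)}\Big),\qquad s\in[0,s_*].
\ee
Here $Y_k(s_*)<0$, so $z_*$ is decreasing. It satisfies $z_*''+(n-2)\cot s\,z_*'=1-\Lambda z_*$ and
$z_*(s_*)=z_*'(s_*)=0$. Extended by zero, $z_*$ is thus a profile supported in a spherical cap. No profile is
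steeper:
\begin{lem}\label{grad}
 Let $k\ge1$ and let $z$ be a profile. Then $z\le z_*(0)$, and $|\nabla z|\le|z_*'(s)|$ at every point where
 $z=z_*(s)$, $s\in[0,s_*]$.
\end{lem}
\proof
 For $k=1$ this follows from Lemma~\ref{elem}~(iii). Let $k>1$ and $z\not\equiv0$, and write $Y:=Y_k$ and
 $\varphi:=\Lambda z-1\ge-1$. Then $\Delta_\Sp\varphi=-\Lambda\varphi$ in $\{z>0\}$. Set $c_*:=-1/Y(s_*)$ and
 $c_0:=\max\{c_*,\max\varphi\}$. For $c\ge c_0$, define $S_c:\Sp\to[0,s_*]$ by $\varphi=cY(S_c)$.
 If $c>c_0$, then $S_c$ takes values in $(0,s_*)$ and is of class $C^1$. We claim that
 \be{Q}
  |\nabla S_c|<1\quad\mbox{on }\Sp\qquad\mbox{for all }c>c_0 .
 \ee
 The maximum of $|\nabla S_c|$ is continuous in $c$ and tends to zero as $c\to\infty$. So if (\ref{Q}) fails, there
 is $c>c_0$ such that $S:=S_c$ and $Q:=|\nabla S|^2$ satisfy $\max Q=1$. The set $\{Q=1\}$ lies in $\{z>0\}$, where
 \[
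  \Delta_\Sp S=(n-2)\cot S+(1-Q)\frac{Y''(S)}{Y'(S)} .
 \]
 Near a point of $\{Q=1\}$, let $\mathcal R$ denote any term bounded in modulus by $C(1-Q+|\nabla Q|)$. Then
 \[
  \nabla S\cdot\nabla\Delta_\Sp S=-\frac{n-2}{\sin^2S}+\mathcal R .
 \]
 With $e:=\nabla S/|\nabla S|$ we have $D^2S(e,e)=\nabla S\cdot\nabla Q/(2Q)=\mathcal R$. Estimating the trace of
 $D^2S$ on $e^\perp$ by the Cauchy--Schwarz inequality gives $|D^2S|^2\ge(n-2)\cot^2S+\mathcal R$, which is also
 true for $n=2$. Bochner's formula now yields
 \[
  \tfrac12\Delta_\Sp Q=|D^2S|^2+\nabla S\cdot\nabla\Delta_\Sp S+(n-2)Q\ge\mathcal R .
 \]
 By the strong maximum principle for $1-Q\ge0$, the closed set $\{Q=1\}$ is open. Hence $Q\equiv1$, which fails at
 a maximum point of $z$. This proves (\ref{Q}).\abs
 Letting $c\searrow c_0$, we find that $S_{c_0}$ is $1$-Lipschitz and $|\nabla\varphi|\le c_0|Y'(S_{c_0})|$.
 If $c_0=c_*$, this is the assertion. Suppose that $c_0>c_*$. Then $S_{c_0}$ vanishes at a maximum point $\omega_0$
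 of $z$, and $c_0Y(\hat s)=-1$ for some $\hat s\in(0,s_*)$. With $d:={\rm dist}(\cdot,\omega_0)$ we have
 $S_{c_0}\le d$, and so $\varphi\ge c_0Y(d)>-1$ in the cap $\{d<\hat s\}$. In this cap, $\varphi-c_0Y(d)$ is a
 nonnegative solution of a linear elliptic equation, and it vanishes at $\omega_0$. Hence it vanishes identically.
 But then $z=0$ and $\nabla z\ne0$ on $\{d=\hat s\}$, a contradiction.
\qed

\subsection{A subharmonic function of slow growth}
The condition $\theta<\theta_c$ enters the uniqueness proof only through the following lemma. It provides a single
function $G$ such that $r^\nu G(z)$ is strictly subharmonic in $\{z>\delta\}$ for every profile $z$.
\begin{lem}\label{G}
 Let $\theta<\theta_c$. Then there exist $\nu\in(0,\sigma)$, $\delta\in(0,1/\Lambda)$, $c_1,c_2>0$ and
 $G\in C^2([\delta,\infty))$ such that
 \be{Glin}
  c_1(y-\delta)\le G(y)\le c_2(y-\delta)\qquad\mbox{for all }y\ge\delta,
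 \ee
 and such that every profile $z$ satisfies
 \be{J}
  G'(z)(1-\Lambda z)+G''(z)|\nabla z|^2+\Lambda_\nu G(z)>0\qquad\mbox{in }\{z\ge\delta\}.
 \ee
\end{lem}
\proof
 If $k<1$, then by Lemma~\ref{elem}~(iii) we may take any $\nu\in(0,\sigma)$, $\delta:=1/(2\Lambda)$ and
 $G(y):=y-\delta$.\\
 Let $k\ge1$. By (\ref{alt}) we can pick $\nu<\sigma$ with $s_0(\nu)<s_*$, and then $\hat s\in(s_0(\nu),s_*)$.
 Since $\nu<k$, we have $Y_\nu'<0$ on $(0,s_*)$, and hence $\eps:=-Y_\nu(\hat s)>0$. We set $\delta:=z_*(\hat s)$ and
 \[
  G(z_*(s)):=Y_\nu(s)+\eps,\qquad s\in[0,\hat s].
 \]
 As $s_0(k)<s_0(\nu)$, we have $Y_k(\hat s)<0$, that is, $\Lambda\delta<1$. Near $s=0$, both $z_*$ and $Y_\nu$ are
 analytic functions of $\cos s$ with positive derivative. So $G$ is smooth on $[\delta,z_*(0)]$, with $G'>0$ and
 $G(\delta)=0$, and we can extend it in such a way that (\ref{Glin}) holds.\abs
 The left-hand side of (\ref{J}) is affine in $|\nabla z|^2$. By Lemma~\ref{grad}, it suffices to check its
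 positivity for $z=z_*(s)$, $s\in[0,\hat s]$, with $|\nabla z|^2$ replaced by $z_*'(s)^2$ and by $0$.
 In the first case, which includes $s=0$, the equations for $z_*$ and $Y_\nu$ show that it equals
 $\Lambda_\nu\eps>0$. In the second case it equals
 \[
  -\Lambda Y_k\frac{Y_\nu'}{Y_k'}+\Lambda_\nu(Y_\nu+\eps).
 \]
 This is positive where $Y_k<0$. On $(0,s_0(k)]$ we have
 $\varpi(Y_k'Y_\nu-Y_kY_\nu')=-(\Lambda-\Lambda_\nu)\int_0^s\varpi Y_kY_\nu<0$, so $Y_k/Y_\nu$ decreases there.
 By (\ref{intY}), it follows that
 \[
  \Lambda Y_k\frac{Y_\nu'}{Y_k'}=\Lambda_\nu Y_k\,\frac{\int_0^s\varpi Y_\nu}{\int_0^s\varpi Y_k}\le\Lambda_\nu Y_\nu
  \qquad\mbox{on }(0,s_0(k)],
 \]
 which completes the proof.
\qed

\mysection{Uniqueness. Proof of Theorem~\ref{theoU}}
In this section we assume the hypotheses of Theorem~\ref{theoU}. Replacing $v$ by $A^{-1}v(x,A^{1-m}t)$, we may
take $A=1$. Let $v$ be any solution. For fixed $t\in(0,T)$ we introduce
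\[
 w(\tau,\omega):=r^{-k}W(r\omega,t),\qquad r=e^\tau,\quad\omega\in\Sp .
\]
By (\ref{eqs}),
\be{w}
 w_{\tau\tau}+(2k+n-2)w_\tau+\Delta_\Sp w+\Lambda w=F:=r^{-\theta}(v_0-v).
\ee
Constants may depend on $v$ and $t$.

\subsection{Behaviour at large distances}
\begin{lem}\label{apr}
 For $\tau\ge0$, the function $F$ is bounded, and for each $q<\infty$ the norms of $w$ in
 $W^{2,q}((\tau-1,\tau+1)\times\Sp)$ are bounded. Moreover, for each $\eta>0$,
 \be{F}
  F\to1\quad\mbox{as }\tau\to\infty,\quad\mbox{uniformly on }\{w\ge\eta\}.
 \ee
\end{lem}
\proof
 By Lemma~\ref{upv}, $|\Delta W|\le C\jx^\theta$. Since $\theta>-2$, for $R\ge1$ the Green potential of
 $\Delta W$ in $B_{2R}$ is bounded by $CR^k$. The function $W$ differs from this potential by a nonnegative
 harmonic function, so Harnack's inequality gives $W\le C(W(0,t)+R^k)$ in $B_R$. Thus $w$ is bounded, and interior
 $L^q$ estimates give the first claim.\\
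 In particular, $w$ is Lipschitz continuous. If $w\ge\eta$ at a point $x_0$ with $r=|x_0|$ large, then
 $W\ge cr^k\ge(cr)^\sigma$ in $B_{cr}(x_0)$ with some $c=c(\eta)>0$. By Lemma~\ref{mem2}~(i),
 $v(x_0,t)\le Cr^{\sigma-2}=o(r^\theta)$. Together with (\ref{asym}), this proves (\ref{F}).
\qed
Next we show that $w$ is close to a profile at most scales. Let
$d(\tau):=\int_{\tau-1}^{\tau+1}\int_\Sp w_\tau^2$.
\begin{lem}\label{weiss}
 (i) \ We have $\int_0^\tau\int_\Sp w_\tau^2=o(\tau)$ as $\tau\to\infty$.\\
 (ii) \ If $\tau_j\to\infty$ and $d(\tau_j)\to0$, then a subsequence of $w(\tau_j+\cdot,\cdot)$ converges in
 $C^1([-1,1]\times\Sp)$ to a profile, regarded as a function independent of $\tau$.
\end{lem}
\proof
 The energy
 \[
  \mathcal E(\tau):=\int_\Sp\Big(\tfrac12w_\tau^2-\tfrac12|\nabla_\Sp w|^2+\tfrac\Lambda2w^2-w\Big)
 \]
 is bounded by Lemma~\ref{apr}, and by (\ref{w}),
 \[
  \mathcal E'=-(2k+n-2)\int_\Sp w_\tau^2+\int_\Sp(F-1)w_\tau .
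 \]
 Since $w\ge0$ is uniformly of class $C^{1,1/2}$, we have $|w_\tau|\le Cw^{1/3}$. In view of (\ref{F}) and the
 boundedness of $F$, it follows that $(F-1)w_\tau\to0$ uniformly as $\tau\to\infty$. Integration gives (i).\\
 In (ii), a subsequence converges in $C^1$ and weakly in every $W^{2,q}$ to a function $z\ge0$ with $z_\tau=0$.
 By (\ref{w}) and (\ref{F}), $\Delta_\Sp z+\Lambda z=1$ in $\{z>0\}$, while $\Delta_\Sp z=0$ a.e.~in $\{z=0\}$.
\qed

\subsection{A lower bound for $u$}
We now use $G$ to bend $W-\delta r^k$ down to a subharmonic function to which Lemma~\ref{mem2}~(ii) applies.
\begin{lem}\label{key}
 Let $\delta$ be as in Lemma~\ref{G}. For each $t\in(0,T)$ there exist $c,C,r_0>0$ such that
 \[
  u(x,t)\ge c\big(W(x,t)-\delta|x|^k\big)-C\qquad\mbox{for all }|x|>r_0 .
 \]
\end{lem}
\proof
 Let $\psi_0:=W-\delta r^k=r^k(w-\delta)$ and $\Omega:=\{r>r_0,\ \psi_0>0\}$. Since
 $\Delta\psi_0=r^\theta(F-\Lambda\delta)$ and $\Lambda\delta<1$, by (\ref{F}) we can fix $r_0$ such that $\psi_0$
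 is subharmonic in $\Omega$.\abs
 {\em Step 1: A second subharmonic function.} With $\nu,G,c_1,c_2$ from Lemma~\ref{G}, fix $\nu'\in(\nu,\sigma)$ and let
 \[
  \varrho(\xi):=M\big(e^{\nu\xi}-e^{-(\nu+n-2)\xi}\big),\qquad\zeta(\xi):=e^{-k\xi}\varrho(\xi),\qquad\xi\ge0 .
 \]
 We successively choose $M>0$, $\xi_0\in(0,1)$ and $L>1$ such that
 \be{ze}
  c_1\zeta(1)>1,\qquad c_2\zeta(\xi_0)<1,\qquad c_2\zeta(L)<\gamma:=e^{-(k-\nu')L}.
 \ee
 On the $j$-th {\em block} $\{jL\le\tau\le(j+1)L\}$, write $\xi:=\tau-jL$ and $\psi_1:=r^k\zeta(\xi)G(w)$.
 By (\ref{Glin}),
 \be{comp}
  c_1\zeta(\xi)\psi_0\le\psi_1\le c_2\zeta(\xi)\psi_0\qquad\mbox{in }\Omega .
 \ee
 The function $\psi_1$ is a constant multiple of $\varrho G(w)$. Since
 $\varrho''+(n-2)\varrho'=\Lambda_\nu\varrho$, (\ref{w}) gives
 \[
  \frac{r^2\Delta(\varrho G(w))}{\varrho}
  =\Lambda_\nu G(w)+G'(w)\Big(F-\Lambda w+2\Big(\frac{\varrho'}\varrho-k\Big)w_\tau\Big)
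  +G''(w)\big(w_\tau^2+|\nabla_\Sp w|^2\big).
 \]
 There are $\eps_0>0$ and $\tau_0$ such that the right-hand side is positive whenever $w\ge\delta$,
 $\xi\in[\xi_0,L]$, $\tau\ge\tau_0$ and $d(\tau)\le\eps_0$. Indeed, $\varrho'/\varrho$ is bounded on $[\xi_0,L]$,
 so otherwise Lemma~\ref{weiss}~(ii) and (\ref{F}) would produce a profile violating (\ref{J}).
 We call a block {\em good} if $\tau\ge\tau_0$ and $d(\tau)\le\eps_0$ throughout. By Lemma~\ref{weiss}~(i), the
 good blocks have density one.\abs
 {\em Step 2: Gluing.} In the part of $\Omega$ lying in a good block, define
 \[
  \Psi_j:=\left\{\begin{array}{ll}
  \psi_0, & 0\le\xi\le\xi_0,\\
  \max\{\psi_0,\psi_1\},\quad & \xi_0\le\xi\le1,\\
  \max\{\gamma\psi_0,\psi_1\}, & 1\le\xi\le L.
  \end{array}\right.
 \]
 By (\ref{ze}) and (\ref{comp}), $\Psi_j$ equals $\psi_0$ near $\xi=\xi_0$, $\psi_1$ near $\xi=1$, and
 $\gamma\psi_0$ near $\xi=L$. Hence it is subharmonic. Also $\Psi_j\le C_1\psi_0$, where
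 $C_1:=\max\{1,c_2\sup\zeta\}$. On the other blocks we set $\Psi_j:=\psi_0$.\\
 Given an integer $J$ with $JL>\ln r_0$, let $N_j$ be the number of good blocks with index in $[J,j)$. Define
 $\Psi$ in $\Omega$ by $\Psi:=\psi_0$ for $\tau\le JL$, and by $\Psi:=\gamma^{N_j}\Psi_j$ on the $j$-th block for
 $j\ge J$. Then $\Psi$ is continuous and subharmonic in $\Omega$, and $0\le\Psi\le C_1\psi_0$. Since $w$ is bounded
 and $N_j/j\to1$, we have $\Psi\le r^{\nu'+o(1)}$ as $r\to\infty$.\abs
 {\em Step 3: Conclusion.} Let $C_0:=\max_{|x|=r_0}W(x,t)$, and set $\psi:=C_1^{-1}(\Psi-C_0)_+$ in $\Omega$ and
 $\psi:=0$ elsewhere. This function satisfies the hypotheses of Lemma~\ref{mem2}~(ii). Therefore
 $u(\cdot,t)\ge cC_1^{-1}(\psi_0-C_0)$ in $\Omega\cap\{\tau\le JL\}$. The constants do not depend on $J$, so we may
 let $J\to\infty$. Outside $\Omega$ the claim is trivial.
\qed
This bound forces $w$ to keep increasing in time, whereas ordered profiles leave no room for that.\abs
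\proofc of Theorem~\ref{theoU}.\quad
 Existence was shown in Lemma~\ref{exi}. Let $v$ be any solution and $0<t_1<t_2<T$, and let $w_1\le w_2$ be the
 functions $w$ at these two times. By Lemma~\ref{weiss}, there are $\tau_j\to\infty$ and profiles $z_1\le z_2$
 such that $w_i(\tau_j,\cdot)\to z_i$ uniformly for $i=1,2$. Put $r_j:=e^{\tau_j}$.\\
 Suppose that $z_1\not\equiv0$. By Lemma~\ref{elem}~(i), $z_1(\omega_0)\ge1/\Lambda>\delta$ for some $\omega_0$.
 Since $W$ increases in time, Lemma~\ref{key} shows that
 \[
  \liminf_{j\to\infty}r_j^{-k}u(r_j\omega_0,t)>0\qquad\mbox{for every }t\in(t_1,t_2).
 \]
 By Fatou's lemma,
 \[
  z_2(\omega_0)-z_1(\omega_0)=(p-1)\lim_{j\to\infty}\int_{t_1}^{t_2}r_j^{-k}u(r_j\omega_0,t)\,dt>0,
 \]
 contrary to Lemma~\ref{elem}~(ii). Thus $z_1\equiv0$, and so every solution satisfies (\ref{small}) for every
 $t_1<T$. By Lemma~\ref{cond}, any two solutions have the same $W$, and hence coincide, as long as both exist.
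\qed

\mysection{Nonuniqueness. Proofs of Theorems~\ref{theoN} and \ref{theoB}}
Both theorems will follow from one construction. Let $k=\theta+2>1$, and let $f$ be positive, continuous and
homogeneous of degree $\theta$ in $\R^n\setminus\{0\}$. Let $\lambda\in(\sigma,k)$ satisfy $s_0(\lambda)<\pi$, and put
\[
 K:=\{x\ne0\ :\ s(x)<s_0(\lambda)\},\qquad h:=r^\lambda Y_\lambda(s)\chi_K .
\]
We assume that there is a continuous function $H$, homogeneous of degree $k$ and vanishing outside $K$, such that
\be{HH}
 \Delta H=f\chi_K\quad\mbox{in }\R^n,\qquad c\,Y_\lambda^2(s)\le r^{-k}H\le C\,Y_\lambda(s)\quad\mbox{in }K .
\ee
Finally, we assume that $v_0=f+O(r^{\mu-2})$ as $r\to\infty$, with some $\mu<\lambda$. Increasing $\mu$, we may
suppose that $\mu\ge\max\{\sigma,2\lambda-k\}$.
\begin{prop}\label{cons}
 Under these assumptions, for each $a>0$ problem (\ref{0}) has a global solution such that
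 \be{exp}
  W(x,t)=H(x)-\frac at\,h(x)+O(r^\mu)\quad\mbox{as }r\to\infty,\qquad\mbox{for every }t>0 .
 \ee
 This solution satisfies (\ref{hole}).
\end{prop}

\subsection{Barriers}
Fix $\mu'\in(\mu,\lambda)$. Then $Y_{\mu'}>0$ on $[0,s_0(\lambda)]$. Let $\Gamma$ be smooth, positive and
homogeneous of degree $\mu$ in $\R^n\setminus\{0\}$, and equal to a multiple of $r^\mu Y_{\mu'}(s)$ in $K$. Then
\be{Ga}
 \Delta\Gamma\le-cr^{\mu-2}\qquad\mbox{in }K .
\ee
By (\ref{HH}) and Young's inequality, $h\le H+Cr^{2\lambda-k}\le H+Cr^\mu$ for $r\ge1$, while $h\le r^\mu$ for
$r\le1$. After multiplying $\Gamma$ by a constant, we thus have $h\le H+\Gamma$. The function
$\Theta:=(h-\Gamma)_+$ is continuous, and it is subharmonic where it is positive, hence in $\R^n$. Its rescalings
$\Theta_\ell(x):=\ell^k\Theta(x/\ell)=(\ell^{k-\lambda}h-\ell^{k-\mu}\Gamma)_+$, $\ell>0$, satisfy
\be{Th}
 (H-\ell^{k-\lambda}h)_+\le H-\Theta_\ell\le H-\ell^{k-\lambda}h+\ell^{k-\mu}\Gamma .
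\ee
The first of the following two barriers absorbs lower order terms.
\begin{lem}\label{P}
 For each $M>0$ there is $P\in C^0(\R^n)$ such that $0\le P\le C\jx^\mu$ and
 \[
  \Delta(H+P)\le v_0-M\jx^{\mu-2}\quad\mbox{in }\R^n,\qquad\Delta(H-P)\ge v_0\quad\mbox{in }K .
 \]
\end{lem}
\proof
 Let $P_0$ be smooth and nonnegative, and equal to $M'\Gamma$ for $r\ge1$. By (\ref{Ga}), if $M'$ is large then
 $P_0$ satisfies both inequalities in $K$ for large $r$. Outside $K$, the first inequality holds for large $r$
 because $\mu<k$. So both hold for $r\ge r_0$, say. We add to $P_0$ the Newtonian potential $N$ with
 $-\Delta N=M''(1+f)\chi_{B_{r_0}}$. It is continuous since $\theta>-1$, and $|N|\le C\ln(2+r)$. For large $M''$
 both inequalities then hold everywhere, and adding a constant makes the sum nonnegative.
\qed
The second barrier will ensure that the initial data are attained.
\begin{lem}\label{V}
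 There exist $\eps\in(0,\frac12)$, $0<L_0<L$ and a nonnegative $V\in C^0(\R^n)$ such that
 \[
  V=0\ \mbox{ in }B_{L_0},\qquad\Delta V\le(1-2\eps)f\ \mbox{ in }\R^n,\qquad
  V\ge H-\Theta+\eps r^k\ \mbox{ on }\partial B_L .
 \]
\end{lem}
\proof
 By (\ref{HH}) and (\ref{Th}), on $\partial B_L$ we have $H-\Theta\le(1-\eps_1)H+\eps_2r^k$, where
 $\eps_1=cL^{\lambda-k}$ and $\eps_2=CL^{\mu-k}$. Since $\mu<\lambda$, we can fix $L$ so large that $\eps_1<1$ and
 $V_0:=(1-\eps_1)H+2\eps_2r^k$ satisfies $\Delta V_0\le(1-\eps_1/2)f$. Take $\zeta\in C^\infty(\R;[0,1])$ with
 $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$, and let $V:=\zeta(\kappa\ln(r/L))V_0$ with
 $\kappa\in(0,1)$. As $V_0$ is homogeneous of degree $k$, we get $\Delta V\le(1-\eps_1/2+C\kappa)f$. The claim
 follows for small $\kappa$, with $L_0:=Le^{-1/\kappa}$ and $\eps:=\min\{\eps_1/8,\eps_2\}$.
\qed

\subsection{Construction of solutions}
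\proofc of Proposition~\ref{cons}.\quad
 Take $\vartheta\in C^\infty(\R)$ with $0\le\vartheta'\le1$ and $(y-1)_+\le\vartheta(y)\le y_+$. Let $u_R$ solve
 (\ref{0R}) with
 \[
  g:=u_0+\frac{ah}{(p-1)t^2}\,\vartheta'\Big(H-\frac at\,h\Big).
 \]
 Since $H\le Cr^{k-\lambda}h$, we have $g=u_0$ on $\partial B_R$ for small $t$. The time integral $W_R$ of $u_R$
 satisfies
 \be{bd}
  W_R=(p-1)tu_0+\vartheta\Big(H-\frac at\,h\Big)\qquad\mbox{on }\partial B_R .
 \ee
 Let $\beta\in\{0,\frac{p-1}2\}$ and $a_\beta:=a(1-\frac\beta{p-1})$. Fix $E:=C_E\jx^\sigma$ with
 $C_E\ge(2p)^{1-m}$ so large that $E\ge2pu_0$. Since $\vartheta=\vartheta'=0$ on $(-\infty,0]$, we obtain
 \be{bd2}
  W_R+\beta tu_R\le\Big(H-\frac{a_\beta}t\,h\Big)_++tE\qquad\mbox{on }\partial B_R .
 \ee
 {\em Step 1: Bounds for positive times.} Let $t_1>0$ and $b:=\jx^{\sigma-2}$, so that $b^m=\jx^\sigma$. Take $P$
 from Lemma~\ref{P} with $M$ so large that $M\jx^{\mu-2}\ge b+t_1|\Delta E|$. As $\Theta_\ell$ is subharmonic,
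 (\ref{Th}), (\ref{bd2}) and Lemma~\ref{bar} yield
 \be{up}
  W_R+\beta tu_R\le H-\Theta_\ell+P+tE\quad\mbox{in }B_R\times[0,t_0]
  \qquad\mbox{whenever }t_0\le t_1\mbox{ and }\ell^{k-\lambda}\le\frac{a_\beta}{t_0}.
 \ee
 The choice $\beta=\frac{p-1}2$ bounds $tu_R$ on compact subsets of $\R^n\times[0,\infty)$, uniformly in $R$.\abs
 {\em Step 2: Bounds near $t=0$.} Let $\beta=\frac{p-1}2$ and $t_1=1$, and let
 $V_\ell(x):=\ell^kV(x/\ell)$ with $V$ from Lemma~\ref{V}. This function vanishes in $B_{\ell L_0}$. Since
 $v_0/f\to1$ and $\mu<k$, for all large $\ell$ we have
 \[
  \Delta V_\ell\le(1-\eps)v_0\quad\mbox{in }\R^n,\qquad H-\Theta_\ell+P\le V_\ell\quad\mbox{on }\partial B_{\ell L}.
 \]
 Fix such an $\ell$, and let $t_0:=\min\{1,a_\beta\ell^{\lambda-k}\}$. Choose a constant $E_\ell$ that exceeds both
 $E$ and $(2p)^{1-m}(\eps v_0)^m$ in $\bar B_{\ell L}$. For $R>\ell L$, (\ref{up}) allows us to apply
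 Lemma~\ref{bar} in $B_{\ell L}$ with $b=\eps v_0$. We get $W_R+\beta tu_R\le V_\ell+tE_\ell$ there, and so
 \[
  u_R\le E_\ell/\beta\qquad\mbox{in }B_{\ell L_0}\times(0,t_0].
 \]
 As $\ell$ is arbitrarily large, the $u_R$ are bounded on compact subsets of $\R^n\times[0,\infty)$, uniformly for
 large $R$. By the discussion following (\ref{0R}), a subsequence converges to a function $u$ which yields a global
 solution of (\ref{0}).\abs
 {\em Step 3: Behaviour at infinity.} Fix $t>0$. Using (\ref{up}) with $\beta=0$, $t_0=t_1=t$ and
 $\ell^{k-\lambda}=a/t$, together with (\ref{Th}), we obtain $W\le H-\frac ath+C\jx^\mu$.\\
 On the other hand, $\Delta W_R\le v_0$, so by Lemma~\ref{P} the function $W_R-H+\frac ath+P+1$ is superharmonic in
 $K\cap B_R$. It is nonnegative on $\partial K$, and by (\ref{bd}) also on $\partial B_R$. Hence
 $W\ge H-\frac ath-P-1$ in $K$. Outside $K$ we have $W\ge0=H-\frac ath$. This proves (\ref{exp}).\\
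 In particular, there is $c>0$ such that $W(\cdot,t)\ge(cr)^\sigma$ in $B_{cr}(re_n)$ for all large $r$. So
 (\ref{hole}) follows from Lemma~\ref{mem2}~(i).
\qed
Since $\mu<\lambda$, different values of $a$ give different solutions, and (\ref{exp}) rules out radial symmetry.
It only remains to exhibit suitable functions $H$.\abs
\proofc of Theorem~\ref{theoN}.\quad
 We may assume that $A=1$. We have $k>1$, $\sigma<\lambda<k$ and $s_0(\lambda)=s_*<\pi$. Let $f:=r^\theta$ and
 $H:=r^kz_*(s)\chi_K$, with $z_*$ from (\ref{zs}). At $s_*$, the function $Y_\lambda$ has a simple zero, while
 $z_*=z_*'=0$ and $z_*''=1$. Hence (\ref{HH}) holds, and Proposition~\ref{cons} applies.
\qed
\proofc of Theorem~\ref{theoB}.\quad
 Choose $\lambda\in(\max\{1,\sigma\},2)$. Then $\lambda<k$ and $s_0(\lambda)<\pi/2$. On the cap
 $\{s\le s_0(\lambda)\}$, write $Y:=Y_\lambda$ and let $z:=Y^2/(Y+\eps)$ with $\eps>0$. A computation gives
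 \[
  f_0:=\Delta_\Sp z+\Lambda z=\frac{2\eps^2Y'^2}{(Y+\eps)^3}
  +z\Big(\Lambda-\Lambda_\lambda-\frac{\Lambda_\lambda\eps}{Y+\eps}\Big).
 \]
 Let $M:=\Lambda_\lambda/(\Lambda-\Lambda_\lambda)$. Where $Y\ge M\eps$, the last term is positive. Where
 $Y\le M\eps$ and $\eps$ is small, the first term is at least $c/\eps$ and the last is at least $-C\eps$. So for
 small $\eps$, $f_0$ is positive on the closed cap, and we extend it to a positive continuous function on $\Sp$.
 Then $f:=r^\theta f_0$ and $H:=r^kz\chi_K$ satisfy (\ref{HH}). Proposition~\ref{cons} now applies to any positive
 continuous $v_0$ that equals $f$ for $r\ge1$.
\qed

\end{document}
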